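# Contraction rates for nearest neighbour Gaussian processes with a bounded number of neighbours

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nearest neighbour Gaussian process (NNGP) is the usual form of Vecchia's approximation. We study it as a prior in nonparametric regression. For the Matérn kernel of any regularity, in any dimension and without boundary conditions, we prove that a fixed number of nearest neighbours yields the minimax posterior contraction rate, with no logarithmic loss. A hyperprior on the scale makes the rate adaptive. The result covers quasi-uniform designs in maximin order, and arbitrary designs combined with a quasi-uniform reference set. If an i.i.d. design is its own reference set, then $\log n$ neighbours suffice, up to powers of $\log\log n$. The proof applies a trace bound from the theory of inducing variables locally, one scale at a time.

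## 1 Introduction

Let $x_1,\dots,x_n$ be points in a convex body $\mathcal X\subset\mathbb R^d$, and consider data

$$y_i=f(x_i)+\varepsilon_i,\qquad i=1,\dots,n,\tag{1}$$

with independent $N(0,\sigma^2)$ errors. A standard prior for $f$ is the Matérn Gaussian process (GP). If its regularity matches the smoothness $\beta$ of the true function, the posterior contracts at the minimax rate $n^{-\beta/(d+2\beta)}$ (Stone, 1982; van der Vaart and van Zanten, 2011).

Evaluating the density of this prior takes of the order $n^3$ operations. Vecchia (1988) proposed to order the points, factorise the density into conditionals, and keep only $m$ earlier points in each conditioning set. Keeping the $m$ nearest ones gives the NNGP of Datta et al. (2016), which is commonly combined with a maximin or random ordering (Guinness, 2018). The cost drops to $O(nm^3)$. In applications $m$ is a few dozen, whatever the sample size.

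To our knowledge it has been open whether this prior retains the minimax rate. Most existing theory asks that the approximation be close to the original process. Schäfer et al. (2021) and Kang et al. (2024) obtain a vanishing Kullback–Leibler (KL) divergence with $m\gtrsim\log^dn$. Their results concern Green's functions of integer-order operators with zero boundary conditions, and do not cover the ordinary Matérn process. The Wasserstein bounds of Zhu et al. (2024) do not vanish on a fixed domain. Optimal rates are known for banded covariance matrices (Kassi et al., 2026) and for prediction from nearby responses only (Allison et al., 2026). These are different procedures, in which the number of neighbours grows with $n$.

The closest work is by Szabo and Zhu (2024), who ask how large the conditioning sets must be for optimal inference, and how to choose them. They obtain minimax and adaptive rates with sets of a fixed size, for a specially constructed graph. Its conditioning sets lie in strictly coarser layers and are norming sets for polynomial interpolation, and the construction is explicit for approximately gridded data. Nearest neighbour sets need not have either property. The underlying difficulty is that an NNGP is generated by an unbounded number of successive local predictions. Their weights can be negative, so errors could be amplified at every step.

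Our main idea comes from the study of another approximation. For the inducing variables method of Titsias (2009), Nieman et al. (2022), building on Burt et al. (2019), bound the KL divergence through the size of a conditional covariance matrix and an approximation of the truth in the reproducing kernel Hilbert space (RKHS). They observe that the divergence need not vanish. It only has to be dominated by the exponent at which the exact object concentrates.

For fixed $m$ our bound on the total divergence of the NNGP is linear in $n$, which is too large for that argument. We therefore use the same principle locally. In a ball containing about $m$ points, the divergence incurred at one scale is bounded by the trace of the covariance that these points explain. The local errors accumulate without bound over the scales, but more slowly than the Matérn conditional variance decays. As a result the NNGP is itself well summarised by a few inducing points. A trace bound and an RKHS approximation then give the rate.

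For the Matérn kernel of regularity $\alpha>0$ and a truth of Hölder smoothness $\beta\le\alpha$, we find the following.

1. There is a constant $m_0$, independent of $n$ and $\beta$, such that for every fixed $m\ge m_0$ the scaled NNGP attains the rate $n^{-\beta/(d+2\beta)}$ on quasi-uniform designs in maximin order. If $\beta=\alpha$, no scaling is needed.
2. The same holds for every design if the NNGP is built on a quasi-uniform reference set.
3. For an i.i.d. design, a fixed $m$ suffices if the reference set is a suitable initial part of the maximin ordering. If all points are used, in maximin or random order, then $m\asymp\log n\,(\log\log n)^{C}$ suffices.
4. In all these cases a hyperprior on the scale attains the rate without knowledge of $\beta$.

Section 2 defines the prior and Section 3 recalls how its risk can be bounded. The main theorem is in Section 4. It rests on two lemmas, which are proved in Section 5. Section 6 treats specific designs and Section 7 concludes. The appendices contain the argument for the hyperprior and the analytic estimates.

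### 1.1 Notation

We write $B(x,r)$ for a closed ball, $|\cdot|$ for the Euclidean norm or the cardinality, and $\|f\|_n^2=n^{-1}\sum_if(x_i)^2$. The space $C^\beta$ consists of the functions on $\mathbb R^d$ whose derivatives up to order $\lceil\beta\rceil-1$ are bounded, those of the highest order being Hölder of exponent $\beta+1-\lceil\beta\rceil$. Only values on $\mathcal X$ matter, so we take the true function $f_0$ to be supported in a fixed ball. Expectation under $f_0$, given the design, is denoted by $\mathrm E_0$.

The constants in $\lesssim$ and $\asymp$ may depend on $d$, $\mathcal X$, the kernel and the number $\Lambda$ in (7). In statements about $f_0$ or the data they may also depend on $\sigma$, $\beta$ and $\|f_0\|_{C^\beta}$. They never depend on the number or position of the points, or on $m$.

## 2 Nearest neighbour Gaussian processes

We normalise $\mathcal X$ to have diameter one. Fix $\alpha,\kappa>0$ and put $s=\alpha+d/2$. The Matérn kernel and the norm of its RKHS $\mathbb H$ are

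$$k(x,y)=\int\frac{e^{i\langle\xi,x-y\rangle}}{(\kappa^2+|\xi|^2)^{s}}\frac{d\xi}{(2\pi)^d},\qquad \|g\|^2=\int|\hat g(\xi)|^2(\kappa^2+|\xi|^2)^s\frac{d\xi}{(2\pi)^d}.$$

The variance of the Matérn process at $x$, given its values on a set $A$, is

$$V(x\mid A)=\sup\{g(x)^2:\ \|g\|\le1,\ g=0\text{ on }A\}.\tag{2}$$

It is also the squared distance from $k(x,\cdot)$ to the span of the $k(z,\cdot)$, $z\in A$. For finite $A$, the *minimal interpolant* of a function $v$ on $A$ is the element of $\mathbb H$ of least norm that equals $v$ on $A$. It lies in this span, and we denote its norm by $\|v\|_A$.

For a finite set $P$ and $x\notin P$, let $b_z$, $z\in P$, be the weights of the best linear predictor at $x$. The *innovation* $u_x^P\in\mathbb H$ is defined by

$$\langle u_x^P,g\rangle=\frac{g(x)-\sum_{z\in P}b_zg(z)}{\sqrt{V(x\mid P)}},\qquad g\in\mathbb H.\tag{3}$$

It has norm one, vanishes on $P$, and takes the value $\sqrt{V(x\mid P)}$ at $x$.

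Following Datta et al. (2016), take distinct *reference points* $z_1,\dots,z_M\in\mathcal X$, which may be the design points, and let $m<M$. Put $S_i=\{z_1,\dots,z_i\}$ and $\mathcal S=S_M\cup\{x_1,\dots,x_n\}$. The *predecessors* of $z_i$ are the points of $S_{i-1}$, and those of $x\in\mathcal S\setminus S_M$ are the points of $S_M$. The set $\mathrm{pa}(x)$ consists of the $m$ nearest predecessors of $x$, or of all of them if there are fewer. Ties are broken arbitrarily.

For $v:\mathcal S\to\mathbb R$, let $e_x(v)$ be the right side of (3) with $g=v$ and $P=\mathrm{pa}(x)$. The NNGP is the centred Gaussian process $W$ on $\mathcal S$ for which the variables $e_x(W)$ are independent and standard normal. Its RKHS norm is therefore

$$\|v\|_W^2=\sum_{x\in\mathcal S}e_x(v)^2.$$

Formula (2) also holds for $W$, with this norm.

## 3 Posterior contraction for scaled Gaussian priors

Let $\Pi_\tau$ be the law of $\tau W$ and let $K$ be the covariance matrix of $(W(x_i))_{i\le n}$. Put $\Sigma_\tau=\tau^2K(\sigma^2I+\tau^2K)^{-1}$. The posterior of $(f(x_i))_{i\le n}$ is $N(\Sigma_\tau\boldsymbol y,\sigma^2\Sigma_\tau)$. With $\boldsymbol f_0=(f_0(x_i))_{i\le n}$, define

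$$\begin{aligned}b(\tau)&=\sigma^{-2}\boldsymbol f_0^T(I-\Sigma_\tau)\boldsymbol f_0=\min_v\big(n\sigma^{-2}\|v-f_0\|_n^2+\tau^{-2}\|v\|_W^2\big),\\ \Delta(\tau)&=\log\det(I+\sigma^{-2}\tau^2K).\end{aligned}\tag{4}$$

These play the roles of the two terms in the concentration function of van der Vaart and van Zanten (2008). Since $0\le\Sigma_\tau\le I$ and $\operatorname{tr}\Sigma_\tau\le\Delta(\tau)$,

$$\begin{aligned}n\,\mathrm E_0\!\int\|f-f_0\|_n^2\,d\Pi_\tau(f\mid\boldsymbol y)&=|(I-\Sigma_\tau)\boldsymbol f_0|^2+\sigma^2\operatorname{tr}(\Sigma_\tau^2+\Sigma_\tau)\\&\le\sigma^2\big(b(\tau)+2\Delta(\tau)\big).\end{aligned}\tag{5}$$

For adaptation we use the hierarchical prior

$$\Pi\propto\sum_{t=1}^\infty e^{-t}\,\Pi_{\tau_t},\qquad\tau_t^2=t^{1+2\alpha/d}/n.\tag{6}$$

The next lemma is of a standard type (cf. Ghosal and van der Vaart, 2017). Appendix A gives a direct proof.

**Lemma 1.** *Let $N=N_n\to\infty$ be integers with $b(\tau_N)+\Delta(\tau_N)\lesssim N$. Then $\mathrm E_0\Pi(\|f-f_0\|_n\ge L_n\sqrt{N/n}\mid\boldsymbol y)\to0$ for every $L_n\to\infty$.*

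## 4 Main results

Our only geometric assumption is that each initial segment of the ordering is evenly spread. For $\Lambda,m_*\ge1$, call the reference points *$(\Lambda,m_*)$-regular* if

$$\Lambda^{-1}ir^d\le|S_i\cap B(x,r)|\le\Lambda ir^d\tag{7}$$

for all $i\le M$, $x\in\mathcal X$ and $r\le1$ with $ir^d\ge m_*$. No separation between the points is required. The number $m_*$ may depend on $n$, and our constants do not depend on it.

**Theorem 2.** *There is a constant $C_0=C_0(d,\mathcal X,\alpha,\kappa,\Lambda)$ with the following property. Let the reference points be $(\Lambda,m_*)$-regular and let*

$$m\ge C_0\,m_*(1+\log m_*)^{C_0}.\tag{8}$$

*Let $f_0\in C^\beta$ with $0<\beta\le\alpha$, put $\epsilon_n=n^{-\beta/(d+2\beta)}$, and assume $M\ge mn\epsilon_n^2$. Then for every design in $\mathcal X$ the following hold.*

*(a) For $\tau=n^{(\alpha-\beta)/(d+2\beta)}$,*

$$\mathrm E_0\int\|f-f_0\|_n^2\,d\Pi_\tau(f\mid\boldsymbol y)\lesssim\epsilon_n^2.$$

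*(b) For the prior (6), which does not depend on $\beta$, and every $L_n\to\infty$,*

$$\mathrm E_0\Pi\big(\|f-f_0\|_n\ge L_n\epsilon_n\mid\boldsymbol y\big)\to0.$$

**Proof.** Let $N=\lfloor n\epsilon_n^2\rfloor\le M/m$. The scale in (a) is of the order $\tau_N$. By (5) and Lemma 1 it is enough to show that $b(\tau)+\Delta(\tau)\lesssim N$ when $\tau^2\asymp N^{1+2\alpha/d}/n\asymp N^{2(\alpha-\beta)/d}$. The bound on $b(\tau)$ follows by inserting the function of Lemma 4 below into (4).

For $1\le i\le N$, Lemma 3 below provides at most $C_1i$ inducing points, where $C_1$ is a fixed integer. Let $Q$ be the covariance matrix of the conditional mean of $(W(x_1),\dots,W(x_n))$ given the values at these points. It has rank at most $C_1i$, and $K-Q$ is the conditional covariance. The eigenvalues $\mu_1\ge\mu_2\ge\cdots$ of $K$ thus satisfy

$$\sum_{j>C_1i}\mu_j\le\operatorname{tr}(K-Q)\lesssim ni^{-2\alpha/d}.$$

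Also $\operatorname{tr}K\lesssim n$. By monotonicity, $\mu_j\lesssim nj^{-1-2\alpha/d}$ for $j\le C_1N$. Hence

$$\Delta(\tau)\le\sum_{j\le C_1N}\log\big(1+C(N/j)^{1+2\alpha/d}\big)+\frac{\tau^2}{\sigma^2}\sum_{j>C_1N}\mu_j\lesssim N.\qquad\blacksquare$$

The two lemmas say that the NNGP has the approximation properties of the Matérn process at every resolution. Both assume (7) and (8), and an integer $1\le N\le M/m$.

**Lemma 3.** *There is a set $A\subset S_M$ with $|A|\lesssim N$ such that, for all $x\in\mathcal S$,*

$$\operatorname{var}\big(W(x)\mid W(z),\,z\in A\big)\lesssim N^{-2\alpha/d}.$$

*Moreover, $\operatorname{var}W(x)\lesssim1$.*

**Lemma 4.** *If $f_0\in C^\beta$ with $\beta\le\alpha$, there is a function $v$ on $\mathcal S$ with*

$$\max_{\mathcal S}|v-f_0|\lesssim N^{-\beta/d},\qquad\|v\|_W^2\lesssim N^{1+2(\alpha-\beta)/d}.$$

## 5 Stability of repeated local prediction

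Call a compact convex set $D$ *fat* if it contains a ball of radius $c\operatorname{diam}D$. If $x\in D$ and $r\le\operatorname{diam}D$, shrinking $D$ towards $x$ shows that $D\cap B(x,r)$ contains a ball of radius $cr$, and so is again fat. The sets below arise from $\mathcal X$ by at most two such intersections, so $c$ depends only on $\mathcal X$.

A set $X\subset D$ is *$h$-dense* in $D$ if it meets every ball of radius $h$ contained in $D$. In that case $X\cap D'$ is $h$-dense in any $D'\subset D$.

The map $g\mapsto r^{-\alpha}g(a+r\,\cdot)$ is an isometry from $\mathbb H$ onto the RKHS with parameter $\kappa r$, and it maps innovations to innovations. We call this *rescaling* $B(a,r)$ to the unit ball. Lemmas 11–14 in Appendix B are uniform over bounded $\kappa$, so they apply after rescaling. Throughout,

$$w(x)=(1+|x|)^{-d-2s},\qquad\gamma=\frac{\alpha\min(\alpha,1)}{s+1}.$$

### 5.1 A local trace bound

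Let $D\subset\mathcal X$ be fat and $r\le\operatorname{diam}D$. Let $X$ be a finite $h$-dense subset of $D$, and let $Y\subset D\setminus X$ be finite and ordered. For $y\in Y$, let $P_y$ consist of $X$ and the points of $Y$ before $y$. Call $P$ *admissible* for $y$ if $P_y\cap B(y,r)\subset P\subset P_y$.

**Lemma 5.** *Let $h/r$ be small enough. There are functions $\varphi_y\in\mathbb H$ supported in $B(y,r)$ and numbers $\eta_y$ such that $\|u_y^P-\varphi_y\|\le\eta_y$ for all admissible $P$, and*

$$\sup_x\sum_{y\in Y\cap B(x,r)}\eta_y^2\lesssim(h/r)^\gamma.$$

**Proof.** Choose a maximal $r/8$-separated set of centres in $D$, and assign each $y$ to a centre within distance $r/8$. The points in a ball of radius $r$ use boundedly many centres. It therefore suffices to treat the points assigned to one centre $a$. Rescale $B=B(a,r/2)$ to the unit ball, so that these points lie in $B(0,1/4)$.

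With the cut-off function $\chi$ of Lemma 14, put

$$u_y=u_y^{P_y\cap B},\qquad\varphi_y=\chi u_y,\qquad\eta_y=\|u_y-\varphi_y\|.$$

By (3), $\langle u_y,\varphi_y\rangle=1$, so $\|\varphi_y\|^2=1+\eta_y^2$. The function $\varphi_y$ vanishes on all of $P_y$, and an admissible $P$ contains $P_y\cap B$. Hence

$$\langle u_y^P,\varphi_y\rangle=\sqrt{V(y\mid P_y\cap B)/V(y\mid P)}\ge1.\tag{9}$$

It follows that $\|u_y^P-\varphi_y\|^2\le\eta_y^2$.

The $u_y$ are orthonormal. They lie in the span of the $k(z,\cdot)$ with $z\in D\cap B$, and are orthogonal to those with $z\in X\cap B$. Lemma 14, Bessel's inequality and Lemma 12 give, in this order,

$$\sum_y\eta_y^2\lesssim\int\sum_yu_y^2\,w\le\int\big(V(\cdot\mid X\cap B)-V(\cdot\mid D\cap B)\big)w\lesssim(h/r)^\gamma.\qquad\blacksquare$$

Conditioning on $P$ instead of $P_y$ contributes $\frac12\log\big(V(y\mid P)/V(y\mid P_y)\big)$ to the KL divergence. By (9) and the Cauchy–Schwarz inequality this is at most $\eta_y^2/2$. So the last display bounds the local divergence by the trace of a difference of conditional covariance operators on $L^2(w)$.

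### 5.2 Passing from one scale to the next

Put $N_j=3^{jd}m$ and let $J\ge1$ be the first index with $N_J\ge M$. For $0\le j\le J$ define

$$T_j=S_{\min(N_j,M)},\qquad r_j=3^{-j}/\Lambda,\qquad R_j=4\Lambda3^{-j},\qquad h_j=3^{1-j}(m_*/m)^{1/d}.$$

For $j\ge1$ let $Y_j=T_j\setminus T_{j-1}$. Finally put $\delta=(m_*/m)^{\gamma/(2d)}$. By taking $C_0$ large in (8), we can make $m_*/m$ and $\delta(1+\log m)$ smaller than any given constant. We use this without further comment.

By (7), every point of $\mathcal X$ is within distance $h_j$ of $T_j$. Next, for $i\ge m$, a ball of radius $(m/(\Lambda i))^{1/d}$ centred in $\mathcal X$ contains at most $m$ points of $S_i$. A ball of radius $(\Lambda m/i)^{1/d}$ contains at least $m$. So for $y\in Y_j$,

$$\{\text{predecessors of }y\}\cap B(y,r_j)\subset\mathrm{pa}(y)\subset B(y,3R_j/4).\tag{10}$$

The same holds with $j=J$ for $y\in\mathcal S\setminus S_M$.

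We measure a function $v$ on $\mathcal S$ by its local Matérn norms

$$[v]_j=\sup_{x\in\mathcal X}\|v\|_{T_j\cap B(x,R_j)}.$$

**Lemma 6.** *We have $[v]_0^2\le\sum_{y\in T_0}e_y(v)^2$ and, for $1\le j\le J$,*

$$[v]_j^2\le(1+C\delta)^2\Big([v]_{j-1}^2+\sum_{y\in Y_j}e_y(v)^2\Big).$$

**Proof.** The points of $T_0$ are conditioned on all their predecessors, so $\|v\|_{T_0}^2=\sum_{y\in T_0}e_y(v)^2$. This proves the first claim.

For the second, denote the last bracket by $E^2$. Fix $x\in\mathcal X$ and put $U=B(x,2R_j)$. Apply Lemma 5 with $D=\mathcal X\cap U$, $X=T_{j-1}\cap U$, $Y=Y_j\cap U$ and $r=r_j$. Boundedly many balls of radius $r_j$ cover $U$, so $\sum_{y\in Y}\eta_y^2\lesssim\delta^2$.

Write $u_y=u_y^{P_y}$. The minimal interpolant of $v$ on $T_j\cap U$ has the orthogonal expansion

$$g=g_0+\sum_{y\in Y}c_yu_y,\qquad c_y=\langle u_y,g\rangle,$$

where $g_0$ is the minimal interpolant on $X$. Since $2R_j\le R_{j-1}$, we have $\|g_0\|\le[v]_{j-1}$.

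Let $I=Y\cap B(x,R_j+r_j)$. For $y\in I$, the set $\mathrm{pa}(y)$ lies in $U$ and is admissible, by (10). Hence $|c_y-e_y(v)|\le2\eta_y\|g\|$. For $y\in Y\setminus I$, the function $\varphi_y$ vanishes on $B(x,R_j)$. Therefore

$$g-\sum_{y\in Y\setminus I}c_y\varphi_y=\Big(g_0+\sum_{y\in I}c_yu_y\Big)+\sum_{y\in Y\setminus I}c_y(u_y-\varphi_y)$$

equals $v$ on $T_j\cap B(x,R_j)$. By orthogonality, the first term on the right has norm at most $E+C\delta\|g\|$. By Cauchy–Schwarz, the second has norm at most $C\delta\|g\|$. Thus

$$\|v\|_{T_j\cap B(x,R_j)}\le E+C\delta\|g\|.\tag{11}$$

It remains to bound $\|g\|$. Choose boundedly many points $a\in D$ and smooth functions $\chi_a$, supported in $B(a,R_j)$, that sum to one on $D$ and have derivatives of order $i$ of size $O(R_j^{-i})$. Let $g_a$ be the minimal interpolant of $v$ on $T_j\cap B(a,R_j)$, and $\bar g$ the one on $T_{j-1}\cap B(x,3R_j)$. The difference $g_a-\bar g$ vanishes on $T_{j-1}\cap B(a,R_j)$. After rescaling, Lemma 13 gives $\|\chi_a(g_a-\bar g)\|\lesssim[v]_j+[v]_{j-1}$.

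The function $\bar g+\sum_a\chi_a(g_a-\bar g)$ equals $v$ on $T_j\cap U$, so $\|g\|\lesssim[v]_j+E$. Taking the supremum over $x$ in (11) yields $[v]_j\le E+C\delta([v]_j+E)$. As $[v]_j$ is finite and $\delta$ is small, the claim follows. $\blacksquare$

The factors $1+C\delta$ accumulate over the scales. The next lemma sets them against the decay of $h_j^\alpha$. From now on we assume $1+C\delta\le3^{\alpha/2}$.

**Lemma 7.** *Let $x\in\mathcal S$, and let $g_j$ be the minimal interpolant of $v$ on $T_j\cap B(x,R_j)$. For $0\le l\le J$,*

$$|v(x)-g_l(x)|\lesssim\sum_{j=l}^Jh_j^\alpha[v]_j+h_J^\alpha|e_x(v)|\,1_{x\notin S_M}.$$

**Proof.** The function $g_{j+1}-g_j$ vanishes on $T_j\cap B(x,R_{j+1})$. By (2) and Lemma 11, its value at $x$ is $O\big(h_j^\alpha([v]_j+[v]_{j+1})\big)$. If $x\in S_M$, then $g_J(x)=v(x)$. Otherwise $g_J=v$ on $\mathrm{pa}(x)$ by (10), so

$$v(x)-g_J(x)=\sqrt{V(x\mid\mathrm{pa}(x))}\,\big(e_x(v)-e_x(g_J)\big).$$

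Here $|e_x(g_J)|\le[v]_J$, and $V(x\mid\mathrm{pa}(x))\lesssim h_J^{2\alpha}$ by (10) and Lemma 11. $\blacksquare$

### 5.3 Inducing points for the NNGP

**Proof of Lemma 3.** Let $h=c_1N^{-1/d}$ for a small constant $c_1$. Since $N_J\ge mN$, we have $h_J\le h$. Let $l$ be the first index with $h_l\le h$, and let $A'$ be a maximal $h$-separated subset of $T_l$. Then $|A'|\lesssim N$ and $A'$ is $2h$-dense in $\mathcal X$. Either $l=0$ and $B(x,R_l)\supset\mathcal X$, or $h<3h_l$. In both cases Lemma 11 gives

$$V\big(x\mid A'\cap B(x,R_l)\big)\lesssim h^{2\alpha}.\tag{12}$$

Let $p$ be the last index with $N_p\le N$. If there is none, put $p=-1$ and $T_p=\emptyset$. We take $A=A'\cup T_p$. If $l\ge1$, then $h<h_{l-1}$ implies $N_{l-1}\lesssim m_*N\le m_*N_{p+1}$. So in all cases $l-p\lesssim1+\log m_*$.

Let $\|v\|_W\le1$ and $v=0$ on $A$. Then $[v]_j=0$ for $j\le p$. Since $\delta(1+\log m_*)\le1$, Lemma 6 gives

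$$[v]_j\le(1+C\delta)^{\max(j-p,0)}\lesssim3^{\alpha(j-l)/2},\qquad j\ge l.$$

Lemma 7 now shows $|v(x)-g_l(x)|\lesssim h_l^\alpha\le h^\alpha$. By (12), also $|g_l(x)|\lesssim h^\alpha$. The variance bound follows from (2), applied to $W$.

Without the constraint on $A$ we have $[v]_j\le3^{\alpha j/2}$. Lemma 7 with $l=0$, together with $|g_0(x)|\lesssim[v]_0$, then gives $|v(x)|\lesssim1$. $\blacksquare$

### 5.4 Approximation in the RKHS of the NNGP

**Proof of Lemma 4.** Put $h=N^{-1/d}$ and let $F=\phi_h*f_0$ be the smoothed function of Lemma 15. Let $l$ be the first index with $3^{-l}\le h$. Then $l\le J$, $h\le R_l\lesssim h$ and $N_l\le3^dmN$. Define $v=F$ on $T_l$, and extend $v$ recursively by requiring $e_x(v)=0$ at all other points.

*Approximation error.* By Lemma 15, $[v]_l\lesssim h^{\beta-\alpha}$. Lemmas 6 and 7 give $|v(x)-g_l(x)|\lesssim h^\beta$. The minimal interpolant of $F$ on $\{x\}\cup(T_l\cap B(x,R_l))$ also has norm $O(h^{\beta-\alpha})$, and it agrees with $g_l$ on $T_l\cap B(x,R_l)$. So $|F(x)-g_l(x)|\lesssim h^\beta$ by Lemma 11. Finally, $\|F-f_0\|_\infty\lesssim h^\beta$.

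*Norm.* Let $u_y^*$ be the innovation of $y$ given all its predecessors. These functions are orthonormal, and they equal $u_y^{\mathrm{pa}(y)}$ for $y\in T_0$. Hence

$$\|v\|_W^2\le2\|F\|^2+2\sum_{j=1}^l\sum_{y\in Y_j}\langle u_y^{\mathrm{pa}(y)}-u_y^*,F\rangle^2.\tag{13}$$

For $y\in Y_j$ and $0\le t<j$, let $u_{y,t}$ be the innovation given the predecessors in $B(y,R_t)$. Put $u_{y,j}=u_y^{\mathrm{pa}(y)}$, and note that $u_{y,0}=u_y^*$.

Fix $1\le t\le j$. The conditioning sets of $u_{y,t}$ and $u_{y,t-1}$ are both admissible in Lemma 5, with $D=\mathcal X$, $X=T_{j-1}$, $Y=Y_j$ and $r=r_t$. For $x\in\mathcal X$ and $y\in B(x,r_t)$, both are contained in $A=T_j\cap B(x,4R_t)$. We may thus replace $F$ by its minimal interpolant on $A$. By (7), $|A|\lesssim N_jR_t^d$. Lemmas 5 and 15 give

$$\begin{aligned}\sum_{y\in Y_j\cap B(x,r_t)}\langle u_{y,t}-u_{y,t-1},F\rangle^2&\lesssim\delta^23^{-\gamma(j-t)}\|F\|_A^2\\&\lesssim\delta^23^{-\gamma(j-t)}R_t^d\,h^{2\beta-2s}\min\{1,(N_j/N)^{1/2}\}.\end{aligned}$$

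Cover $\mathcal X$ by $O(R_t^{-d})$ such balls, and sum over $t$ with Minkowski's inequality. This bounds the $j$th inner sum in (13) by a multiple of $\delta^2h^{2\beta-2s}\min\{1,(N_j/N)^{1/2}\}$. Since $N_l\le3^dmN$ and $\|F\|\lesssim h^{\beta-s}$,

$$\|v\|_W^2\lesssim h^{2\beta-2s}\big(1+\delta^2(1+\log m)\big)\lesssim N^{1+2(\alpha-\beta)/d}.\qquad\blacksquare$$

## 6 Concrete examples

A *maximin ordering* of a finite set $Z$ starts at any point and repeatedly adds a point farthest from those already chosen. The distances $\varrho_i=\operatorname{dist}(z_i,S_{i-1})$ are non-increasing. The set $S_i$ is $\varrho_i$-separated, and every point of $Z$ is within $\varrho_i$ of it.

### 6.1 Quasi-uniform designs

Call $Z\subset\mathcal X$ *quasi-uniform* if, for some $\varrho\le1$, every point of $\mathcal X$ is within $\varrho$ of $Z$ and every ball of radius $\varrho$ contains at most a fixed number of points of $Z$. This is weaker than the usual definition, which requires separation. It includes grids on a cube and designs with one arbitrary point in each grid cell.

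**Corollary 8.** *Let the design be quasi-uniform and use it, in maximin order, as the reference set. There is an $m_0$, independent of $n$ and $\beta$, such that for every fixed $m\ge m_0$ the conclusions of Theorem 2 hold for large $n$.*

**Proof.** Fix $i\ge2$ and put $t=\max(\varrho_i,\varrho)$. Every point of $\mathcal X$ is within $2t$ of $S_i$, and a ball of radius $t$ contains $O(1)$ points of $S_i$. In particular $i\lesssim t^{-d}$. If $m_*$ is a large constant, then $ir^d\ge m_*$ forces $r\ge4t$.

For $4t\le r\le1$, comparing volumes gives $|S_i\cap B(x,r)|\asymp(r/t)^d$. The case $r=1$ shows $i\asymp t^{-d}$. Thus (7) holds with $\Lambda$ and $m_*$ independent of $n$. Also $M=n\ge mn\epsilon_n^2$ eventually. $\blacksquare$

### 6.2 Arbitrary designs

**Corollary 9.** *Let the reference set be a maximal $n^{-1/d}$-separated subset of $\mathcal X$, in maximin order. There is an $m_0$ such that for every fixed $m\ge m_0$ the conclusions of Theorem 2 hold for large $n$, uniformly over all designs in $\mathcal X$.*

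**Proof.** The reference set is quasi-uniform and $M\asymp n$, so the preceding proof applies. $\blacksquare$

### 6.3 Random designs

**Corollary 10.** *Let the design be i.i.d., with a density on $\mathcal X$ that is bounded away from zero and infinity. In each of the following cases, the conclusions of Theorem 2 hold on a set of designs whose probability tends to one.*

*(a) The reference set is the whole design, in sampling order or maximin order, and $C\log n\,(\log\log n)^C\le m\le\epsilon_n^{-2}$ for a large constant $C$.*

*(b) The reference set consists of the first $\lfloor c_2n/\log n\rfloor$ points in maximin order, for a small constant $c_2$, and $m$ is a sufficiently large constant.*

**Proof.** A ball of radius $r\le2$ centred in $\mathcal X$ has probability of the order $r^d$. There is a family of polynomially many balls such that every ball occurring in (7) lies between two members of comparable radius. Bernstein's inequality and a union bound give (7) for the sampling order, with $m_*\asymp\log n$. In particular, every point of $\mathcal X$ is within $\varrho\asymp(\log n/n)^{1/d}$ of the design.

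For the maximin order, let $t\ge C_2n^{-1/d}$ be dyadic and consider a ball of the family with radius $r\ge t$. Its intersection with $\mathcal X$ contains $q'\asymp(r/t)^d$ disjoint balls with radius of the order $t$. If $C_2$ is large, the probability that at least half of them contain no design point is at most

$$2^{q'}e^{-c'nq't^d}\le e^{-c''nr^d}.$$

With probability tending to one, this happens for no such $t$ and no ball of the family whose radius exceeds a large multiple of $(\log n/n)^{1/d}$.

Given $i$, let $t$ be the least dyadic number above $\max(\varrho_i,C_2n^{-1/d})$. Then $i\lesssim t^{-d}$, so $ir^d\ge C\log n$ makes $r$ a large multiple of $t(\log n)^{1/d}$. Each occupied small ball in $B(x,r/2)$ is within $t$ of $S_i$, so $|S_i\cap B(x,r)|\gtrsim(r/t)^d$. Separation and the count for the full sample give the matching upper bound $\min\{(r/\varrho_i)^d,nr^d\}\lesssim(r/t)^d$. The case $r=1$ gives $i\asymp t^{-d}$, and (7) follows. This proves (a).

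For (b), if $\varrho_i<\varrho$, then every point of $\mathcal X$ is within $2\varrho$ of $S_i$, so $i\gtrsim n/\log n$. Hence $\varrho_i\ge\varrho$ throughout the reference set. The proof of Corollary 8 applies with $t=\varrho_i$, and $M\ge mn\epsilon_n^2$ eventually. $\blacksquare$

## 7 Conclusion

The nearest neighbour rule attains the optimal contraction rate for the Matérn kernel with a number of neighbours that does not grow with the sample size. It needs no specially designed graph, no boundary conditioning and no restriction on the regularity of the kernel. At no point do we require the divergence from the Matérn process to vanish.

Some questions remain. Our threshold $m_0$ is not explicit, unlike the number of parents in the construction of Szabo and Zhu (2024), so the theorem does not certify a particular value such as $m=30$. When an entire i.i.d. sample is the reference set, we do not know whether the logarithmic growth in Corollary 10(a) is necessary. We have also kept $\kappa$ and $\sigma$ fixed, and measured the loss at the design points.

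## Appendix A. The hierarchical prior

**Proof of Lemma 1.** Write $b_t,\Delta_t,\Sigma_t$ for the quantities at $\tau_t$, and put $\zeta=(\boldsymbol y-\boldsymbol f_0)/\sigma$. Let $p_t$ be the marginal density of $\boldsymbol y$ under $\Pi_{\tau_t}$, divided by its true density. The posterior weight of $t$ is proportional to $e^{-t}p_t$. We have $\mathrm E_0p_t=1$ and

$$-2\log p_t=b_t+2Z_t-\zeta^T\Sigma_t\zeta+\Delta_t,$$

where $Z_t=\sigma^{-1}\zeta^T(I-\Sigma_t)\boldsymbol f_0$ is centred normal with variance at most $b_t$.

If $|Z_N|\le\sqrt{Nb_N}$, then $e^{-N}p_N\ge e^{-C_3N}$ for a fixed positive integer $C_3$. Put $N'=(C_3+1)N$. For $t\le N'$ we have $\Sigma_t\le\Sigma_{N'}\le C\Sigma_N$, and so $\operatorname{tr}\Sigma_{N'}\lesssim N$. By Gaussian tail bounds and Chebyshev's inequality, the event

$$|Z_t|\le\sqrt{Nb_t}\ \text{ for all }t\le N',\qquad\zeta^T\Sigma_{N'}\zeta\le\operatorname{tr}\Sigma_{N'}+N$$

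has probability tending to one. We work on this event.

The expected posterior mass of $\{t>N'\}$ is at most $e^{C_3N}\sum_{t>N'}e^{-t}\le e^{-N}$. For $t\le N'$ we have $p_t\le\exp(-b_t/4+C_4N)$. So the indices $t\le N'$ with $b_t>4(C_3+C_4+1)N$ have posterior mass at most $e^{-N}$. For each remaining $t$,

$$\frac n{\sigma^2}\int\|f-f_0\|_n^2\,d\Pi_{\tau_t}(f\mid\boldsymbol y)\le2b_t+2\zeta^T\Sigma_{N'}\zeta+\operatorname{tr}\Sigma_{N'}\lesssim N.$$

Markov's inequality completes the proof. $\blacksquare$

## Appendix B. Estimates for the Matérn RKHS

The constants in Lemmas 11–14 are uniform over $0<\kappa\le\bar\kappa$, for any fixed $\bar\kappa\ge1$. Put $q=\lfloor\alpha\rfloor$ and $\|g\|_w^2=\int g^2w$, and let $H^s$ denote the usual Sobolev space. The dual norm of a functional $\lambda$ on $\mathbb H$ satisfies

$$\|\lambda\|_*^2=(2\pi)^{-d}\int|\hat\lambda|^2(\kappa^2+|\xi|^2)^{-s}d\xi\le\int|\hat\lambda|^2|\xi|^{-2s}d\xi.\tag{14}$$

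We fix a smooth function $\phi$, supported in the unit ball, with $0\le\hat\phi\le1$ and $1-\hat\phi(\xi)=O(|\xi|^{q+1})$. For instance, take $\hat\phi=1-(1-|\hat\psi|^2)^{q+1}$ for a smooth probability density $\psi$ with small support. We write $\phi_t=t^{-d}\phi(\cdot/t)$.

### B.1 Conditional variances

The first lemma is the classical power function estimate (see Wendland, 2005). We include the argument to show that it is uniform in $\kappa$.

**Lemma 11.** *Let $X$ be $h$-dense in a fat set $D$, with $h/\operatorname{diam}D$ small enough. Then $V(x\mid X)\lesssim h^{2\alpha}$ for $x\in D$.*

**Proof.** Fix a configuration in $B(0,1/2)$ that is unisolvent for polynomials of degree $q$. For some $\epsilon_0\le1/2$, all its $\epsilon_0$-perturbations are uniformly unisolvent. By fatness, $D$ contains a ball of radius $h/\epsilon_0$ within distance $O(h)$ of $x$. Scale the configuration into this ball and move each point by at most $h$ to a point $a_i\in X$.

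Polynomial interpolation gives bounded weights $b_i$ such that $\lambda=\delta_x-\sum_ib_i\delta_{a_i}$ annihilates polynomials of degree $q$. Then $|\hat\lambda(\xi)|\lesssim\min\{1,(h|\xi|)^{q+1}\}$. Since $q+1>\alpha$, the claim follows from (14). $\blacksquare$

**Lemma 12.** *Let $D\subset B(0,1)$ be compact and convex, and let it contain a ball of radius $c$. If $X$ is $h$-dense in $D$ and $h$ is small enough, then*

$$\int V(\cdot\mid X)\,w\lesssim1,\qquad\int\big(V(\cdot\mid X)-V(\cdot\mid D)\big)\,w\lesssim h^\gamma.$$

**Proof.** Both integrands are non-negative, and a bounded translation changes $w$ by a bounded factor. So we may assume $B(0,c)\subset D\subset B(0,2)$.

We first bound $V(y\mid D)$. Fix $\alpha<\alpha'<\min(q+1,s)$. If $g$ vanishes on $D$, then the Taylor polynomial of $\phi_c*g$ at the origin, of degree $q$, is zero. Hence $g(y)=\lambda(g)$ for the functional $\lambda$ with symbol

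$$e^{i\langle\xi,y\rangle}-\hat\phi(c\xi)\sum_{j\le q}\frac{(i\langle\xi,y\rangle)^j}{j!}.$$

This is $O\big(((1+|y|)|\xi|)^{\alpha'}\big)$ for $|\xi|\le1$, and $O((1+|y|)^q)$ for $|\xi|\ge1$. By (14), $V(y\mid D)\lesssim(1+|y|)^{2\alpha'}$. Therefore $\int V(\cdot\mid D)\,w\lesssim1$.

Next we turn a predictor based on $D$ into one based on $X$. Let $\lambda$ be a finite combination of point masses in $D$, and put $\rho=\|\delta_y-\lambda\|_*$. For $0<\epsilon\le1/2$, let $y'$ and $\lambda'$ be the images of $y$ and $\lambda$ under $x\mapsto(1-\epsilon)x$. A change of variables in (14) gives $\|\delta_{y'}-\lambda'\|_*\le(1-\epsilon)^{-d/2}\rho$.

By convexity, $\lambda''=\phi_{c\epsilon}*\lambda'$ is a function supported in $D$. The properties of $\hat\phi$ give

$$\|\delta_{y'}-\lambda''\|_*\le C\epsilon^\alpha+(1+C\epsilon)\rho.$$

Moreover, $|\hat\phi(c\epsilon\xi)|^2(\kappa^2+|\xi|^2)^s\lesssim\epsilon^{-2s}$, so

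$$\|\lambda''\|_{L^1}\lesssim\|\phi_{c\epsilon}\|_{L^2}+\|\phi_{c\epsilon}*(\delta_{y'}-\lambda')\|_{L^2}\lesssim\epsilon^{-s}(1+\rho).$$

Let $\|g\|\le1$ and $g=0$ on $X$. Then $|g|\lesssim h^\alpha$ on $D$ by Lemma 11, and therefore

$$|g(y')|\le\rho+C(\epsilon^\alpha+\epsilon+\epsilon^{-s}h^\alpha)(1+\rho).$$

Take $\epsilon=h^{\alpha/(s+1)}$ and optimise over $g$ and $\lambda$ to obtain

$$V\big((1-\epsilon)y\mid X\big)\le V(y\mid D)+Ch^\gamma\big(1+V(y\mid D)\big).$$

Since $w((1-\epsilon)y)\le(1+C\epsilon)w(y)$, integration gives $\int V(\cdot\mid X)\,w\le\int V(\cdot\mid D)\,w+Ch^\gamma$. $\blacksquare$

### B.2 Cut-off functions

**Lemma 13.** *Let $X$ be as in Lemma 12, and let $\chi$ be smooth and supported in the unit ball. If $g\in\mathbb H$ vanishes on $X$, then $\|\chi g\|\lesssim\|g\|$. The constant depends on $\chi$ only through bounds on finitely many derivatives.*

**Proof.** By (2) and Lemma 12, $\|g\|_w\lesssim\|g\|$. Write $g=g_1+g_2$, where $\hat g_1$ is $\hat g$ times a smooth compactly supported function that equals one on the unit ball. Then $\|g_2\|_{H^s}\lesssim\|g\|$. The function $g_1$ is the convolution of $g$ with a Schwartz function, so each of its derivatives is $O(\|g\|_w)$ on the unit ball. Hence $\|\chi g\|\lesssim\|\chi g\|_{H^s}\lesssim\|g\|$. $\blacksquare$

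The next lemma is an inequality of Caccioppoli type. Cutting off a function of minimal norm is a known way to localise Lagrange functions of integer order, going back to Matveev (see Hangelbroek et al., 2010). To treat all real $s$ we use a double commutator, as in the IMS localisation formula (Cycon et al., 1987).

**Lemma 14.** *Fix a smooth $\chi$ with values in $[0,1]$, equal to one on $B(0,1/2)$ and supported in $B(0,3/4)$. For every innovation $u=u_y^P$ with $|y|\le1/4$,*

$$\|u-\chi u\|\lesssim\|u\|_w.$$

**Proof.** For smooth $\theta$ with values in $[0,1]$ and support in the unit ball, put

$$\Gamma_\theta(g)=\|\theta g\|^2-\langle g,\theta^2g\rangle.$$

Let $\tilde\theta$ be another such function, equal to one on the $\epsilon$-neighbourhood of $\operatorname{supp}\nabla\theta$, where $\epsilon\le1$. With $L=1+2|s-1|$, we claim that

$$|\Gamma_\theta(g)|\lesssim\Big(\int|\hat\theta(\xi)|(1+|\xi|)^Ld\xi\Big)^2\|\tilde\theta g\|_{H^{s-1}}^2+\epsilon^{-d-2s}\|g\|_w^2.\tag{15}$$

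*Proof of the claim.* The form $\Gamma_\theta$ is linear in the symbol $a(\xi)=(\kappa^2+|\xi|^2)^s$, which satisfies $|\partial^\nu a|\lesssim(\kappa+|\xi|)^{2s-|\nu|}$. Split $a$ smoothly into radial dyadic pieces at the frequencies $\omega=\kappa,2\kappa,4\kappa,\dots$, the first piece covering $|\xi|\le\kappa$. The kernel $K_\omega$ of a piece is bounded by a multiple of $\omega^{d+2s}(1+\omega|x|)^{-d-2s-1}$. Its contribution to $\Gamma_\theta(g)$ is

$$-\frac12\iint(\theta(x)-\theta(x'))^2K_\omega(x-x')g(x)g(x')\,dx\,dx'.\tag{16}$$

The integrand vanishes unless $x$ or $x'$ lies in the unit ball. Since $\sum_{\omega\le\bar\kappa}|K_\omega|\lesssim w$, the pieces with $\omega\le\bar\kappa$ contribute $O(\|g\|_w^2)$.

Let $a_1$ be the sum of the other pieces, and $\Gamma_\theta^1$ the corresponding form. In $\Gamma_\theta^1(g)-\Gamma_\theta^1(\tilde\theta g)$, the integrand of (16) acquires the factor $1-\tilde\theta(x)\tilde\theta(x')$. It then vanishes for $|x-x'|<\epsilon$. As $\sum_\omega|K_\omega(x)|\lesssim|x|^{-d-2s}$, this difference is $O(\epsilon^{-d-2s}\|g\|_w^2)$.

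Finally, for $v=\tilde\theta g$, the form $\Gamma_\theta^1(v)$ is a constant multiple of

$$\iiint\hat\theta(\eta)\hat\theta(\zeta)\big[a_1(\xi)-a_1(\xi-\eta)-a_1(\xi-\zeta)+a_1(\xi')\big]\hat v(\xi')\overline{\hat v(\xi)}\,d\xi\,d\eta\,d\zeta,$$

where $\xi'=\xi-\eta-\zeta$. The second derivatives of $a_1$ are $O((1+|\xi|)^{2s-2})$. By Peetre's inequality, the square bracket is bounded by a multiple of

$$(1+|\eta|)^L(1+|\zeta|)^L(1+|\xi|)^{s-1}(1+|\xi'|)^{s-1}.$$

Cauchy–Schwarz in $\xi$ gives (15).

*Iteration.* Put $\theta_0=\chi$. Choose $\theta_1,\theta_2,\dots$, supported in $\{3/8\le|x|\le7/8\}$, such that $\theta_{j+1}=1$ on the $4^{-j-2}$-neighbourhood of $\operatorname{supp}\nabla\theta_j$. This can be done with the derivatives of $\theta_j$ of order $i$ bounded by $C_i4^{ij}$.

By (3), $\langle u,\theta u\rangle=\theta(y)$ for every $\theta$. Consequently

$$\Gamma_{\theta_0}(u)=\|u-\chi u\|^2,\qquad\Gamma_{\theta_j}(u)=\|\theta_ju\|^2\quad(j\ge1).$$

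Put $G_j=1+\Gamma_{\theta_j}(u)/\|u\|_w^2$ and $\vartheta=\max(0,1-1/s)<1$. For $v=\theta_{j+1}u$ we have $\|v\|_{L^2}^2\lesssim\|u\|_w^2$ and $\|v\|_{H^s}^2\lesssim G_{j+1}\|u\|_w^2$. By interpolation, $\|v\|_{H^{s-1}}^2\lesssim G_{j+1}^\vartheta\|u\|_w^2$. So (15) yields

$$G_j\le C^{j+1}G_{j+1}^\vartheta.$$

Since $u\in H^s$, the $G_j$ grow at most exponentially, and $\vartheta^j\log G_j\to0$. Iterating gives $\log G_0\le\log C\sum_{j\ge0}(j+1)\vartheta^j$, which is a constant. $\blacksquare$

### B.3 Smoothed Hölder functions

**Lemma 15.** *Let $f_0\in C^\beta$ with $\beta\le\alpha$, let $h\le1$, and put $F=\phi_h*f_0$. Then $\|F-f_0\|_\infty\lesssim h^\beta$ and $\|F\|\lesssim h^{\beta-s}$. If $h\le r\lesssim1$ and $A\subset B(x,r)$ is finite, then*

$$\|F\|_A^2\lesssim h^{2\beta-2\alpha}\min\big\{(r/h)^d,\ |A|^{1/2}(r/h)^{d/2}\big\}.$$

**Proof.** Put $F_t=\phi_t*f_0$. The moments of $\phi$ of orders $1,\dots,q$ vanish. For $t\lesssim1$, Taylor's formula therefore gives $\|F_t-f_0\|_\infty\lesssim t^\beta$ and

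$$\|\partial^\nu(F_t-F_{2t})\|_\infty\lesssim t^{\beta-|\nu|},\qquad\|\partial^\nu F_t\|_\infty\lesssim t^{\min(0,\beta-|\nu|)}.$$

We use the following consequence of rescaling. If $g$ is supported on a set of volume $O(pt^d)$ and $|\partial^\nu g|\lesssim t^{\beta-|\nu|}$ for $|\nu|\le\lceil s\rceil$, then

$$\|g\|\lesssim\sqrt p\;t^{\beta-\alpha}.\tag{17}$$

With $p=t^{-d}$ this gives $\|F_t-F_{2t}\|\lesssim t^{\beta-s}$, and $\|F_t\|\lesssim1$ for $t\asymp1$. Summing over $t=h,2h,\dots$ proves the bound on $\|F\|$.

For the last claim, assume $A\ne\emptyset$ and let $t_*$ be the first of the numbers $h,2h,\dots$ that is at least $r$. Write $F=F_{t_*}+\sum_{t<t_*}(F_t-F_{2t})$.

The Taylor polynomial of $F_{t_*}$ at $x$, of degree $q$, has coefficients $O(h^{\beta-\alpha})$. After multiplication by a fixed cut-off function it has norm $O(h^{\beta-\alpha})$. The Taylor remainder, cut off at scale $t_*$, satisfies the hypothesis of (17) with $p=1$. Hence $\|F_{t_*}\|_A\lesssim h^{\beta-\alpha}$.

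For $t<t_*$, multiply $F_t-F_{2t}$ by a cut-off function at scale $t$ that equals one on $A$ and is supported within $3t$ of $A$. Then (17) applies with $p=\min\{|A|,(r/t)^d\}$. Thus

$$\|F\|_A\lesssim h^{\beta-\alpha}\Big(1+\sum_{t<t_*}\min\{|A|,(r/t)^d\}^{1/2}\Big).$$

Bound the minimum by $(r/t)^d$ or by $|A|^{1/2}(r/t)^{d/2}$, and sum the geometric series. $\blacksquare$
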